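\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{The Classification of Groups with Bounded Doubling, and Their Spectral Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
We determine which countable groups, and more generally which second countable locally compact groups, carry a length function of bounded doubling. At large scales, they are the increasing unions of finite index extensions of a group of polynomial growth in which the successive monodromy groups have abelian normal subgroups of uniformly bounded index. At small scales, they are the groups locally isomorphic to the product of a Lie group and a profinite group whose non-abelian composition factors have bounded order. In particular, a countable nilpotent group has such a length function if and only if its Hirsch length is finite. This settles a question raised by C.~Farsi, T.~Landry, N.~Larsen and J.~Packer. For all the discrete groups in the classification we obtain metric spectral triples with two-sided Weyl bounds on the twisted group $C^*$-algebras. For torsion-free abelian groups we find all the dimensions that occur in these bounds.
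\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification:} 46L87, 22D05, 20F69 (primary), and 58B34, 22D15 (secondary).

\section{Introduction}

The purpose of this paper is to find all the groups that carry a length function of bounded doubling, and to describe the noncommutative metric spaces they produce. Discrete groups are our motivation, but the methods give a complete answer for locally compact groups, at both large and small scales.

In \cite{Con}, A.~Connes used multiplication by a length function $\LL$ on a discrete group $\Gamma$ as a Dirac operator, and derived from it a metric on the state space of $C^*_r(\Gamma)$. M.~Rieffel asked when this metric induces the weak$^*$-topology. It does for word lengths on hyperbolic groups \cite{OR}, but recent examples show that it need not in general \cite{Kli, AK}. M.~Christ and Rieffel \cite{CR} proved that it does whenever the balls of $\LL$ satisfy the \emph{bounded doubling} condition
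\[
|B(2r)|\le C\,|B(r)|\qquad (r\ge 1),
\]
and B.~Long and W.~Wu \cite{LW} extended their theorem to twisted group $C^*$-algebras.

For finitely generated groups the scope of these results is known. By Gromov's theorem \cite{Gro}, such a group has a length function of bounded doubling exactly when it is virtually nilpotent. Without finite generation there is no preferred length function. Farsi, Landry, Larsen and Packer \cite{FLLP} pointed out that the existence problem was then open for nilpotent groups, and even for abelian ones. They solved it for $\Z[\frac1p]^2$ by adding the real and $p$-adic norms, and so obtained metric spectral triples on the noncommutative solenoids of \cite{LP}. Further abelian examples were given by Farsi, F.~Latr\'emoli\`ere and Packer \cite{FLP}, and R.~Floricel and P.~Melanson \cite{FM} have built spectral triples on noncommutative protori from proper length functions. For locally compact groups, the theory of polynomial growth \cite{Los, Bre} assumes compact generation; see also \cite{CKLNO} for connected homogeneous metric spaces.

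We show that the example of \cite{FLLP} is the model for all others. The group $\Z[\frac1p]^2$ is reached from $\Z^2$ by infinitely many finite extensions. Our main result, Theorem \ref{thm:large}, says for countable groups:
\begin{quote}
\emph{$\Gamma$ has a length function of bounded doubling if and only if it is the union of subgroups $\Gamma_0\le\Gamma_1\le\cdots$, each of finite index in the next, such that $\Gamma_0$ is finitely generated and virtually nilpotent, and the permutation groups induced by $\Gamma_{n+1}$ on $\Gamma_{n+1}/\Gamma_n$ have abelian normal subgroups of index bounded independently of $n$.}
\end{quote}
No bound is imposed on the indices $[\Gamma_{n+1}:\Gamma_n]$. Thus $\Q^h$, the rational Heisenberg group and all countable locally finite $p$-groups qualify. The finitary symmetric group and the affine group of $\overline{\F}_p$ do not, although they have length functions of linear growth. Theorem \ref{thm:small} is the counterpart at small scales. The two theorems together classify the locally compact groups with a proper left-invariant doubling metric. For instance, the adeles have such a metric and $SL_2(\widehat\Z)$ does not.

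Two deep results are used. Necessity rests on the structure theorem for approximate groups of E.~Breuillard, B.~Green and T.~Tao \cite{BGT}. That theorem describes one scale at a time. We apply it in the finite permutation groups that compare the subgroups generated by balls of different radii, and this links the scales into a single tower. Sufficiency rests on the volume asymptotics of P.~Pansu \cite{Pan} and Breuillard \cite{Bre}. They allow us to change the shape of a very large ball gradually, and then to spread it over the cosets of the next extension, with a doubling constant that does not depend on the extension.

The paper is organized as follows. Section 2 collects definitions and the results that we quote. Section 3 contains the two classification theorems and examples. In Section 4 we construct the spectral triples and their smooth subalgebras, and determine their possible dimensions for torsion-free abelian groups. The optimal dimension turns out to jump by one when infinitely many primes are involved.

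\section{Preliminaries}

All locally compact groups are Hausdorff and second countable, and $\mu$ denotes a left Haar measure. On a discrete group $\mu$ is counting measure.

\subsection{Length Functions and Spectral Triples}

\begin{defn}[cf.\ Christ--Rieffel \cite{CR}]
A \textbf{length function} on a locally compact group $G$ is a continuous function $\LL:G\to[0,\infty)$ that vanishes exactly at $e$, satisfies $\LL(g^{-1})=\LL(g)$ and $\LL(gh)\le\LL(g)+\LL(h)$, and has compact balls $B(r)=\{g:\LL(g)\le r\}$. Consider the inequality
\begin{equation}\label{eq:doubling}
\mu(B(2r))\le C\,\mu(B(r)).
\end{equation}
We say that $\LL$ has:
\begin{enumerate}
\item[(1)] \textbf{bounded doubling} if there is $C$ such that \eqref{eq:doubling} holds for all $r\ge1$;
\item[(2)] \textbf{bounded doubling at small scales} if there is $C$ such that \eqref{eq:doubling} holds for all $0<r\le1$;
\item[(3)] \textbf{strong polynomial growth} with exponent $s\ge0$ if there is $C$ such that $C^{-1}r^s\le\mu(B(r))\le Cr^s$ for all $r\ge1$.
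\end{enumerate}
\end{defn}

Thus our length functions are always proper, and their balls form a neighborhood base at $e$. The threshold $1$ can be replaced by any positive number after changing $C$. Clearly (3) implies (1).

Let $\sigma$ be a multiplier on a countable group $\Gamma$, that is, a circle-valued $2$-cocycle. The left-$\sigma$ regular representation $\lambda_\sigma$ on $\ell^2(\Gamma)$ generates $C^*_r(\Gamma,\sigma)$. If $D_\LL$ denotes multiplication by $\LL$, then $(C^*_r(\Gamma,\sigma),\ell^2(\Gamma),D_\LL)$ is a spectral triple \cite{Con, LW}. We call it \textbf{metric} if the Leibniz seminorm $a\mapsto\|[D_\LL,a]\|$ makes $C^*_r(\Gamma,\sigma)$ a quantum compact metric space, meaning that the dual metric on states induces the weak$^*$-topology.

\begin{thm}[Christ--Rieffel \cite{CR}, Long--Wu \cite{LW}]\label{thm:CR}
If $\LL$ has bounded doubling, this spectral triple is metric for every multiplier $\sigma$.
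\end{thm}

\subsection{Groups of Polynomial Growth and Approximate Groups}

A \textbf{generating neighborhood} of $K$ is a compact symmetric neighborhood of $e$ that generates $K$. Every compact subset of $K$ lies in a power of any generating neighborhood. We say that $K$ has \textbf{polynomial growth} if it has a generating neighborhood $\Omega$ such that $\mu(\Omega^k)$ is bounded by a polynomial in $k$. By Gromov's theorem, the discrete groups of polynomial growth are the finitely generated virtually nilpotent groups.

\begin{thm}[Breuillard {\cite[Theorem 1.1]{Bre}}, after Pansu \cite{Pan}]\label{thm:volume}
If $K$ has polynomial growth, there is an integer $d(K)\ge0$ such that, for every generating neighborhood $\Omega$, the ratio $\mu(\Omega^k)/k^{d(K)}$ converges to a limit in $(0,\infty)$.
\end{thm}

The next lemma is standard. We include the proof because the constants in (2) matter.

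\begin{lemma}\label{lem:index}
Let $S$ be a generating neighborhood of $K$, and let $H$ be an open subgroup.
\begin{enumerate}
\item[(1)] $S^{k-1}$ meets at least $\min(k,[K:H])$ left cosets of $H$.
\item[(2)] If $S$ meets every left coset of $H$, then $\Omega=S^3\cap H$ is a generating neighborhood of $H$, and
$S^k\cap H\subseteq\Omega^k\subseteq S^{3k}\cap H$ for all $k\ge1$.
\item[(3)] If $H$ has polynomial growth and finite index, then $K$ has polynomial growth and $d(K)=d(H)$.
\item[(4)] If $H$ and $K$ have polynomial growth and $[K:H]=\infty$, then $d(K)\ge d(H)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sets $S^jH$ increase strictly until they equal $K$.

(2) Let $h=s_1\cdots s_k\in H$ with $s_i\in S$. Choose $t_i\in S$ with $s_1\cdots s_it_i\in H$, taking $t_0=t_k=e$. Then $h$ is the product of the elements $t_{i-1}^{-1}s_it_i\in\Omega$. The other inclusion is clear.

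(3) Enlarge $S$ so that it contains a left transversal $T$. By (2), $S^k\subseteq T\Omega^{k+1}$ and $\Omega^k\subseteq S^{3k}$.

(4) Enlarge $S$ so that it contains a generating neighborhood $\Omega$ of $H$. By (1), $S^{2k}$ contains $k$ disjoint left translates of $\Omega^k$.
\end{proof}

A finite symmetric subset $\mathcal A\ni e$ of a group is a \textbf{$\kappa$-approximate group} if $\mathcal A^2\subseteq X\mathcal A$ for some symmetric $X\subseteq\mathcal A^3$ with $|X|\le\kappa$.

\begin{thm}[Breuillard--Green--Tao {\cite[Theorem 1.6]{BGT}}]\label{thm:BGT}
For every $\kappa$ there is a positive integer $M(\kappa)$ with the following property. If $\mathcal A$ is a $\kappa$-approximate group in a group $Q$, there are subgroups $F\trianglelefteq P\le Q$ such that $F\subseteq\mathcal A^4$, the quotient $P/F$ is nilpotent, and $\mathcal A$ is covered by $M(\kappa)$ left cosets of $P$.
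\end{thm}

\subsection{Solenoidal Towers}

For a subgroup $H\le K$ of finite index, let $\core_K(H)$ be the intersection of its conjugates. The \textbf{monodromy group} $K/\core_K(H)$ is the permutation group induced by $K$ on $K/H$.

\begin{defn}\label{def:tower}
Let $m\ge1$ be an integer. An inclusion $H\le K$ of finite index is an \textbf{$m$-step} if $K$ has a normal subgroup $A$ with
\[
[K:A]\le m\qquad\text{and}\qquad [A,A]\subseteq H.
\]
A \textbf{solenoidal tower} for a locally compact group $G$ is a sequence of open subgroups $G_0\le G_1\le\cdots$ with union $G$, such that $G_0$ has polynomial growth and, for one value of $m$, every $G_n\le G_{n+1}$ is an $m$-step.
\end{defn}

Since $[A,A]$ is normal in $K$, an inclusion is an $m$-step exactly when its monodromy group has an abelian normal subgroup of index at most $m$. An inclusion of index at most $k$ is a $k!$-step. Images and preimages of $m$-steps under surjective homomorphisms are $m$-steps. We record two further facts.

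\begin{lemma}\label{lem:refine}
Let $H$ be a subgroup of a finite group $K$, and let $P_1\trianglelefteq K$ have index at most $m$. Set $P_{j+1}=[P_j,P_1]$. Then $HP_1\le K$ and all the inclusions $HP_{j+1}\le HP_j$ are $m$-steps.
\end{lemma}

\begin{proof}
Each $P_j$ is normal in $K$, so $HP_j$ is a subgroup. For the first inclusion take $A=P_1$. For the others take $A=P_1\cap HP_j=(P_1\cap H)P_j$, which is normal of index at most $m$ in $HP_j$. Since $P_j/P_{j+1}$ is central in $P_1/P_{j+1}$, we have $[A,A]\subseteq HP_{j+1}$.
\end{proof}

A \textbf{section} of a group is a quotient of one of its subgroups.

\begin{lemma}\label{lem:section}
If $H\le K$ is an $m$-step, every non-abelian finite simple section of $K$ of order greater than $m$ is a section of $H$.
\end{lemma}

\begin{proof}
A simple section of $K$ is a section of one of $K/A$, $A/[A,A]$ and $[A,A]$. The first two are excluded by the hypotheses.
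\end{proof}

\section{Groups with Length Functions of Bounded Doubling}

\subsection{Length Functions from Sequences of Neighborhoods}

For compact symmetric neighborhoods $U,V$ of $e$ in $G$, write
\[
U\prec_C V\qquad\text{if}\qquad U^2\subseteq V\ \text{ and }\ \mu(V)\le C\mu(U).
\]
The following form of the Birkhoff--Kakutani construction (cf.\ \cite{Str}) reduces the existence problem to finding long chains for this relation.

\begin{lemma}\label{lem:metrize}
Let $(U_j)_{j\in\Z}$ be a base of compact symmetric neighborhoods of $e$, with union $G$ and $U_j^2\subseteq U_{j+1}$. There is a length function on $G$ such that
\begin{equation}\label{eq:sandwich}
B(2^{j-1})\subseteq U_{2j}\subseteq B(2^j)\qquad(j\in\Z).
\end{equation}
If $U_j\prec_C U_{j+1}$ for all sufficiently large $j$, it has bounded doubling. If this holds for all sufficiently negative $j$, it has bounded doubling at small scales.
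\end{lemma}

\begin{proof}
Put $V_j=U_{2j}$, so that $V_j^3\subseteq V_{j+1}$. Let $\LL(g)$ be the infimum of $\Sigma=\sum_i2^{j_i}$ over all factorizations $g=g_1\cdots g_k$ with $g_i\in V_{j_i}$. This function is symmetric and subadditive, and $V_j\subseteq B(2^j)$. In particular it is continuous.

We show by induction on $k$ that $\Sigma<2^j$ implies $g\in V_j$. The case $k=0$ is trivial. Otherwise, choose $i$ so that the terms of $\Sigma$ before the $i$-th have sum at most $\Sigma/2$, and so do the terms after it. By induction the two corresponding subproducts lie in $V_{j-1}$. So does $g_i$, and hence $g\in V_{j-1}^3\subseteq V_j$. This proves \eqref{eq:sandwich}, from which the remaining assertions follow.
\end{proof}

We first build such chains in a monodromy group. Subgroups alone do not suffice, as $\Z/p\Z$ shows, so we use arithmetic progressions that are invariant under conjugation.

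\begin{lemma}\label{lem:finite}
Let $Q$ be a finite group with an abelian normal subgroup $A$ of index at most $m$, and let $X_0\le Q$. There are symmetric subsets $X_0\subseteq X_1\subseteq\dots\subseteq X_l=Q$ with $X_j^2\subseteq X_{j+1}$ and $|X_{j+1}|\le3^m|X_j|$.
\end{lemma}

\begin{proof}
Suppose that the chain has reached $EX_0$, where $E\subsetneq A$ is a normal subgroup of $Q$. Initially $E$ is trivial. Choose $a\in A\setminus E$, and let $a_1,\dots,a_r$ be its conjugates in $Q$. Since $A$ centralizes $a$, we have $r\le m$. Set
\[
P(k)=\{a_1^{n_1}\cdots a_r^{n_r}:|n_i|\le k\}\,E .
\]
These sets are symmetric and invariant under conjugation, and $P(k)^2=P(2k)$. Hence $P(k)X_0$ is symmetric and has square $P(2k)X_0$. Moreover, $P(1)$ is covered by $3^r$ left translates of $P(0)=E$, and $P(2k)$ is covered by $2^r$ left translates of $P(k)$. We may therefore continue the chain with
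\[
P(1)X_0,\quad P(2)X_0,\quad P(4)X_0,\ \dots
\]
until it reaches $E'X_0$, where $E'=\langle E,a_1,\dots,a_r\rangle$ is a strictly larger normal subgroup. After finitely many repetitions we reach the subgroup $AX_0$. Its index is at most $m$, so we can end the chain with $Q$.
\end{proof}

\subsection{Bounded Doubling along a Solenoidal Tower}

Throughout this subsection $(G_n)$ is a solenoidal tower for $G$ consisting of $m$-steps. By Lemma \ref{lem:index}(3), all the $G_n$ have polynomial growth of the same degree $d$. Fix
\[
C=3^m6^d+1
\]
and write $\prec$ for $\prec_C$. If $\Omega$ and $S$ are generating neighborhoods of members of the tower, we write $\Omega\rightsquigarrow S$ when, for every sufficiently large $k$, there is a finite chain
\[
\Omega^k\prec W_1\prec\dots\prec W_l=S^{k'}\qquad\text{with }k'\ge k .
\]
This relation is transitive. The threshold for $k$ may depend on $\Omega$ and $S$, but $C$ does not.

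\begin{lemma}\label{lem:shape}
If $\Omega\subseteq\Omega'$ are generating neighborhoods of $G_n$, then $\Omega\rightsquigarrow\Omega'$.
\end{lemma}

\begin{proof}
Suppose first that $\Omega'\subseteq\Omega^2$. Then $\Omega^{2k}\subseteq(\Omega')^{2k}\subseteq\Omega^{4k}$. By Theorem \ref{thm:volume}, $\mu(\Omega^{4k})/\mu(\Omega^k)\to4^d<C$. Hence $\Omega^k\prec(\Omega')^{2k}$ for large $k$.

In general, choose $J\ge1$ with $\Omega'\subseteq\Omega^{2^J}$, and put
\[
\Omega_j=\Omega^{2^J}\cup(\Omega')^{2^j}\qquad(0\le j\le J).
\]
Then $\Omega_0=\Omega^{2^J}$, $\Omega_J=(\Omega')^{2^J}$, and $\Omega_j\subseteq\Omega_{j+1}\subseteq\Omega_j^2$. The first case gives
\[
\Omega\rightsquigarrow\Omega^2\rightsquigarrow\Omega^4\rightsquigarrow\dots\rightsquigarrow\Omega_0\rightsquigarrow\Omega_1\rightsquigarrow\dots\rightsquigarrow\Omega_J .
\]
Since every power of $\Omega_J$ is a higher power of $\Omega'$, the lemma follows.
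\end{proof}

\begin{lemma}\label{lem:climb}
For every generating neighborhood $\Omega$ of $G_n$, there is a generating neighborhood $S$ of $G_{n+1}$ with $\Omega\rightsquigarrow S$.
\end{lemma}

\begin{proof}
Let $q:G_{n+1}\to Q$ be the map onto the monodromy group. Its kernel is open. Choose a generating neighborhood $S\supseteq\Omega$ of $G_{n+1}$ with $q(S)=Q$. For $X\subseteq Q$, put
\[
S_k(X)=S^k\cap q^{-1}(X).
\]
When $X$ is symmetric and contains the identity, $S_k(X)$ is a compact symmetric neighborhood of $e$, and $S_k(X)^2\subseteq S_{2k}(X^2)$.

Given $x,y\in Q$, some $s\in S$ satisfies $sS_k(\{x\})\subseteq S_{k+1}(\{y\})$. Taking measures and summing over $x$ or over $y$, we find that for every $x\in Q$,
\[
\mu(S^{k-1})\le|Q|\,\mu(S_k(\{x\}))\le\mu(S^{k+1}).
\]
By Theorem \ref{thm:volume} there is therefore $c>0$ such that
\begin{equation}\label{eq:equi}
\lim_{k\to\infty}k^{-d}\mu(S_k(X))=c\,|X|\qquad\text{for all }X\subseteq Q.
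\end{equation}

Apply Lemma \ref{lem:finite} with $X_0=q(G_n)$, and let $\Omega'=S^3\cap G_n$. Note that $S_k(X_0)=S^k\cap G_n$. Lemma \ref{lem:index}(2) gives
\[
(\Omega')^{2k}\subseteq S_{6k}(X_0)\subseteq(\Omega')^{6k}.
\]
As $6^d<C$, it follows that $(\Omega')^k\prec S_{6k}(X_0)$ for large $k$. As $2^d3^m<C$, Equation \eqref{eq:equi} gives $S_k(X_j)\prec S_{2k}(X_{j+1})$ for large $k$ and all $j<l$. Consequently, for large $k$,
\[
(\Omega')^k\prec S_{6k}(X_0)\prec S_{12k}(X_1)\prec\dots\prec S_{2^l6k}(X_l)=S^{2^l6k}.
\]
Thus $\Omega'\rightsquigarrow S$. Finally, $\Omega\rightsquigarrow\Omega'$ by Lemma \ref{lem:shape}.
\end{proof}

\begin{prop}\label{prop:exhaust}
There are compact symmetric neighborhoods $U_0\prec U_1\prec U_2\prec\cdots$ of $e$ whose union is $G$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:climb}, there are generating neighborhoods $\Omega_n$ of $G_n$ with $\Omega_n\rightsquigarrow\Omega_{n+1}$. By Theorem \ref{thm:volume}, there are integers $k_n\ge1$ such that $\Omega_n^k\prec\Omega_n^{2k}$ for all $k\ge k_n$.

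Start with $U_0=\Omega_0^{k_0}$, and suppose that the chain has reached $\Omega_n^k$ with $k\ge k_n$. Keep doubling $k$ until it exceeds both $k_{n+1}$ and the threshold in $\Omega_n\rightsquigarrow\Omega_{n+1}$. Then append the chain leading to some $\Omega_{n+1}^{k'}$ with $k'\ge k_{n+1}$, and repeat. The union of the resulting sequence is a subgroup containing every $\Omega_n$, so it is $G$.
\end{proof}

\subsection{Solenoidal Towers from Bounded Doubling}

We say that $\LL$ is \textbf{$\kappa$-covering at scale $\rho$} if every $Y\subseteq B(2\rho)$ has a subset $Y_0$ with $|Y_0|\le\kappa$ and $Y\subseteq Y_0B(\rho)$. This property passes to the restriction of $\LL$ to any closed subgroup.

\begin{lemma}\label{lem:cover}
If \eqref{eq:doubling} holds for $r=\rho/2$, $\rho$ and $2\rho$, then $\LL$ is $C^3$-covering at scale $\rho$.
\end{lemma}

\begin{proof}
Let $Y_0\subseteq Y$ be maximal subject to $\LL(y^{-1}y')>\rho$ for distinct $y,y'\in Y_0$. Then $Y\subseteq Y_0B(\rho)$. The sets $yB(\rho/2)$, $y\in Y_0$, are disjoint and lie in $B(4\rho)$, so $|Y_0|\le C^3$.
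\end{proof}

Write $G(R)$ for the open subgroup generated by $B(R)$. The next proposition is the key step in the converse direction, at large and small scales alike. Its pigeonhole argument on cosets is the one used in \cite{BGT} to deduce Gromov's theorem.

\begin{prop}\label{prop:key}
For every $\kappa$ there is an integer $m$ with the following property. Let $\LL$ be a length function on $G$, and let $R>0$. Suppose that $\LL$ is $\kappa$-covering at every scale $\rho\ge R$, and that $[G(r):G(R)]<\infty$ for all $r\ge R$. Then $G(R)$ is joined to $G(2R)$ by a finite chain of $m$-steps.
\end{prop}

\begin{proof}
We may take $\kappa$ to be an integer. Let $M=M(2\kappa)$ be as in Theorem \ref{thm:BGT}, and put $r=2MR$. Let $q:G(r)\to Q$ be the map onto the monodromy group of $G(R)\le G(r)$. Set
\[
H=q(G(R)),\qquad K=q(G(2R)),\qquad\mathcal A=q(B(r)).
\]
Since $\ker q\subseteq G(R)$, it suffices to join $H$ to $K$ inside the finite group $Q$.

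Apply the covering property at scale $r$ to $Y=B(r)^2$, and take $X=q(Y_0\cup Y_0^{-1})$. This shows that $\mathcal A$ is a $2\kappa$-approximate group. Let $F\trianglelefteq P\le Q$ be given by Theorem \ref{thm:BGT}.

The set $S=q(B(2R))$ generates $K$, and $S^M\subseteq\mathcal A$. So $S^M$ meets at most $M$ left cosets of $K\cap P$ in $K$. Lemma \ref{lem:index}(1) now forces $[K:K\cap P]\le M$. Hence
\[
P_1=\core_K(K\cap P)
\]
is normal in $K$, of index at most $M!$. Let $(P_j)$ be its lower central series. Since $P/F$ is nilpotent, there is $t$ with
\[
P_t\subseteq F\subseteq\mathcal A^4\subseteq q\big(B(8MR)\cap G(r)\big).
\]

Iterating the covering property, we cover $B(8MR)$ by $M'=\kappa^{\lceil\log_2(8M)\rceil}$ left translates of $B(R)$. This ball therefore meets at most $M'$ left cosets of $G(R)$. It follows that $P_t$ meets at most $M'$ left cosets of $H$, that is, $[HP_t:H]\le M'$. In the chain
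\[
H\le HP_t\le HP_{t-1}\le\dots\le HP_1\le K,
\]
the first inclusion is thus an $(M')!$-step. The others are $M!$-steps by Lemma \ref{lem:refine}. So $m=\max(M!,(M')!)$ has the required property.
\end{proof}

We now come to the main result of the paper.

\begin{thm}\label{thm:large}
For a second countable locally compact group $G$, the following are equivalent.
\begin{enumerate}
\item[(1)] $G$ has a length function of bounded doubling.
\item[(2)] $G$ has a length function of strong polynomial growth.
\item[(3)] $G$ has a solenoidal tower.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (2)$\Rightarrow$(1) is clear.

(1)$\Rightarrow$(3). Let $C$ be the doubling constant. Since $B(R)^k\subseteq B(kR)$, each $G(R)$ has polynomial growth, with $d(G(R))\le\log_2C$. These degrees are integers, so some $R_0\ge2$ maximizes $d(G(R))$ over $R\ge2$. By Lemma \ref{lem:index}(4), $G(R_0)$ has finite index in $G(r)$ for all $r\ge R_0$. By Lemma \ref{lem:cover}, the length function is $C^3$-covering at every scale $\rho\ge2$. Proposition \ref{prop:key} therefore applies to every $R=2^nR_0$, $n\ge0$, with the same $m$. Concatenating the resulting chains gives a solenoidal tower. Its members are open because they contain $G(R_0)$.

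(3)$\Rightarrow$(2). If $G$ is compact, any length function has strong polynomial growth with exponent $0$, and Lemma \ref{lem:metrize} provides one. Otherwise, let $C$ and $(U_j)_{j\ge0}$ be as in Proposition \ref{prop:exhaust}, and normalize $\mu(U_0)=1$. Then $\mu(U_j)\to\infty$. For $k\ge0$, let $U'_k$ be the first $U_j$ of measure at least $C^k$. We have
\[
C^k\le\mu(U'_k)<C^{k+1}.
\]
So the $U_k'$ are distinct, and $(U'_k)^2\subseteq U'_{k+1}$. Extend the sequence to negative $k$ by any base of compact symmetric neighborhoods with this last property. By \eqref{eq:sandwich}, the length function of Lemma \ref{lem:metrize} has strong polynomial growth with exponent $2\log_2C$.
\end{proof}

\subsection{Bounded Doubling at Small Scales}

The \textbf{composition factors} of a profinite group are those of its finite continuous quotients. We use the following consequence of the solution of Hilbert's fifth problem \cite[\S4.9]{MZ}: a locally compact group $G$ of finite topological dimension has a profinite subgroup $K$ such that $G$ is locally isomorphic to $L\times K$ for some Lie group $L$.

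\begin{thm}\label{thm:small}
A second countable locally compact group $G$ has a length function with bounded doubling at small scales if and only if
\begin{enumerate}
\item[$(*)$] $G$ is locally isomorphic to $L\times K$, where $L$ is a Lie group and $K$ is a profinite group whose non-abelian composition factors have bounded order.
\end{enumerate}
It has a length function satisfying \eqref{eq:doubling} for all $r>0$ if and only if it satisfies $(*)$ and has a solenoidal tower.
\end{thm}

\begin{proof}
Suppose that $\LL$ has bounded doubling at small scales. By Lemma \ref{lem:cover}, for some $\kappa$ it is $\kappa$-covering at every scale $\rho\le1/2$. Hence $B(1)$ is covered by $\kappa^n$ balls of radius $2^{-n}$. So $G$ has finite Hausdorff dimension, and therefore finite topological dimension \cite[Chapter VII]{HW}. Let $K\le G$ and $L$ be as above, and restrict $\LL$ to $K$.

By compactness, the subsets of $K$ whose points are more than $1/2$ apart have bounded cardinality. After enlarging $\kappa$, the restriction is thus $\kappa$-covering at every scale. The subgroups $K(R)$ are open in $K$, so they have finite index, and $K(R)=K$ for large $R$. By Proposition \ref{prop:key}, there is one $m$ such that every $K(R)$ is joined to $K$ by finitely many $m$-steps.

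An open normal subgroup $N$ of $K$ contains some $K(R)$. So the trivial subgroup of $K/N$ is joined to $K/N$ by $m$-steps. By Lemma \ref{lem:section}, the non-abelian composition factors of $K/N$ have order at most $m$. This proves $(*)$.

Conversely, assume $(*)$ with bound $m$. The group $K$ is first countable. Refining a base of open normal subgroups, we obtain a base $K=K_0\trianglerighteq K_1\trianglerighteq\cdots$ in which every $K_n/K_{n+1}$ is abelian or has order at most $m$. Apply Lemma \ref{lem:finite} to each quotient, with $X_0$ trivial, and take preimages. This gives a base $(V_j)_{j\le0}$ of compact symmetric neighborhoods in $K$ with $V_{j-1}\prec_{3^m}V_j$. If $K$ is finite, the set $\{e\}$ is repeated.

Let $W_j$ be the closed ball of radius $2^j$ about $e$ for a left-invariant Riemannian metric on the identity component of $L$. Then $W_{j-1}^2\subseteq W_j$, and the ratio of their volumes tends to $2^{\dim L}$ as $j\to-\infty$. Near the identity, a local isomorphism preserves Haar measure up to a scalar. Transporting the sets $W_j\times V_j$ to $G$ therefore gives, for some $j_0$ and $C$, a base $(U_j)_{j\le j_0}$ with $U_{j-1}\prec_CU_j$. Continue it by any exhausting sequence of compact symmetric neighborhoods with $U_j^2\subseteq U_{j+1}$, and apply Lemma \ref{lem:metrize}.

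If $G$ also has a solenoidal tower, we may continue with a tail of the sequence in Proposition \ref{prop:exhaust}. Indeed, the interiors of its terms exhaust $G$, so some term contains $U_{j_0}^2$. Lemma \ref{lem:metrize} then gives \eqref{eq:doubling} for all $r>0$. The necessity of a tower is part of Theorem \ref{thm:large}.
\end{proof}

\subsection{Nilpotent Groups, Torsion-Free Groups and Other Examples}

The \textbf{Hirsch length} of a locally virtually nilpotent group is the supremum of the Hirsch lengths of its finitely generated subgroups. For an abelian group it is the torsion-free rank. Part (1) below answers the question of \cite{FLLP}.

\begin{cor}\label{cor:nilpotent}
Let $\Gamma$ be a countable group.
\begin{enumerate}
\item[(1)] Suppose that $\Gamma$ has a locally nilpotent subgroup of finite index. Then $\Gamma$ has a length function of bounded doubling if and only if its Hirsch length is finite.
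\item[(2)] Suppose that $\Gamma$ is torsion-free. Then $\Gamma$ has a length function of bounded doubling if and only if it is virtually nilpotent of finite Hirsch length.
\end{enumerate}
\end{cor}

\begin{proof}
The members of a solenoidal tower are finitely generated virtually nilpotent groups of equal Hirsch length. So bounded doubling always forces finite Hirsch length.

(1) Assume that the Hirsch length is finite, and let $N\trianglelefteq\Gamma$ be locally nilpotent of index $m$. Write $\Gamma$ as an increasing union of finitely generated subgroups $\Gamma_n$ of maximal Hirsch length. Each has finite index in the next. The group $N\cap\Gamma_{n+1}$ is finitely generated, hence nilpotent. Apply Lemma \ref{lem:refine} in the monodromy group of $\Gamma_n\le\Gamma_{n+1}$, with $P_1$ the image of $N\cap\Gamma_{n+1}$. This refines the inclusion into finitely many $m$-steps, and Theorem \ref{thm:large} applies.

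(2) In view of (1), it remains to show that a torsion-free group with a solenoidal tower $(\Gamma_n)$ is virtually nilpotent. The argument is a standard use of the Mal'cev correspondence. Let $\Lambda\le\Gamma_0$ be nilpotent of finite index, with rational Lie algebra $\mathfrak n$. Since $\Gamma$ commensurates $\Lambda$, conjugation defines a homomorphism $\Ad:\Gamma\to\operatorname{Aut}(\mathfrak n)$.

The group $\Lambda$ acts trivially on $\mathfrak n/[\mathfrak n,\mathfrak n]\cong\Q^k$, so each $\Gamma_n$ has finite image in $GL_k(\Q)$. Finite subgroups of $GL_k(\Q)$ have bounded order, by Minkowski's theorem. Hence a subgroup $\Gamma'$ of finite index acts trivially on $\mathfrak n/[\mathfrak n,\mathfrak n]$, and so on every factor of the lower central series of $\mathfrak n$. In particular $\Ad(\Gamma')$ is nilpotent.

Let $Z=\Gamma'\cap\ker\Ad$. Any two elements of $Z$ lie in some $\Gamma_n$ and centralize a common subgroup of finite index in it. The group they generate has center of finite index. By Schur's theorem its commutator subgroup is finite, hence trivial. So $Z$ is abelian. The map $z\mapsto j^{-1}\log(z^j)$, where $j\ge1$ is chosen with $z^j\in\Lambda$, embeds $Z$ equivariantly in $\mathfrak n$. Thus sufficiently long commutators $[Z,\Gamma',\dots,\Gamma']$ vanish, and $\Gamma'$ is nilpotent.
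\end{proof}

Christ and Rieffel \cite{CR} showed that strong polynomial growth, bounded doubling and a polynomial upper bound on $|B(r)|$ are three different conditions on a length function. By Theorem \ref{thm:large}, the first two define the same class of groups. The third defines a strictly larger class. Indeed, if $\Gamma$ is the union of finite groups $\{e\}=F_0<F_1<\cdots$, setting $\LL=|F_n|$ on $F_n\setminus F_{n-1}$ gives $|B(r)|\le r$ for $r\ge1$. The next two examples show that such a group need not have bounded doubling.

\begin{example}
By Lemma \ref{lem:section}, the non-abelian finite simple sections of a countable group with a solenoidal tower have bounded order. So the finitary symmetric group and $SL_2(\overline\F_p)$ have no length function of bounded doubling. A countable direct sum of finite groups has one if and only if the non-abelian composition factors of the summands have bounded order. For sufficiency, run through a composition series of each summand in turn.
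\end{example}

\begin{example}
Composition factors are not the only obstruction. Let $\Gamma=\overline\F_p\rtimes\overline\F_p^{\times}$, which is locally finite and metabelian, and let $\pi$ be its projection onto $\overline\F_p^{\times}$. Suppose that $(\Gamma_n)$ is a solenoidal tower of $m$-steps, and put $V_n=\Gamma_n\cap\ker\pi$. The groups $\Gamma_n$ are finite, so there is $n$ with $|\pi(\Gamma_{n+1})|>m$ and $V_{n+1}\ne V_n$.

Let $A\trianglelefteq\Gamma_{n+1}$ be as in Definition \ref{def:tower}. It contains some $g$ with $\pi(g)\ne1$. The map $v\mapsto gvg^{-1}v^{-1}=(\pi(g)-1)v$ is a bijection of $V_{n+1}$. This gives first $V_{n+1}\subseteq A$, and then $V_{n+1}\subseteq[A,A]\subseteq\Gamma_n$, a contradiction. Thus the groups with bounded doubling are not closed under extensions.
\end{example}

\begin{example}
The additive group of the adeles of $\Q$ has the solenoidal tower $\R\times\frac1{n!}\widehat\Z$ and satisfies $(*)$. It therefore has a translation-invariant metric that is doubling at all scales. By Theorem \ref{thm:small}, every metrizable prosolvable group also has a left-invariant doubling metric. The group $SL_2(\widehat\Z)$ has none, since $PSL_2(\F_p)$ is a composition factor for every $p\ge5$.
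\end{example}

\section{Spectral Triples from Solenoidal Towers, and Their Dimensions}

\subsection{Quantum Compact Metric Spaces and Smooth Subalgebras}

Following P.~Jolissaint \cite{Jol} and \cite{FLLP}, let $H^{1,\infty}_\LL(\Gamma,\sigma)$ be the twisted convolution algebra of functions $f$ with $\sum_\gamma|f(\gamma)|(1+\LL(\gamma))^k<\infty$ for all $k$. For infinite $\Gamma$, let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $D_\LL$. We say that $D_\LL$ satisfies \textbf{Weyl bounds in dimension $s>0$} if there is $c$ with $c^{-1}n^{1/s}\le\lambda_n\le c\,n^{1/s}$ for all $n\ge1$. Since $|B(r)|$ is the eigenvalue counting function, this means exactly that $\LL$ has strong polynomial growth with exponent $s$.

\begin{thm}\label{thm:triples}
Let $\Gamma$ be a countably infinite group and $\sigma$ a multiplier on $\Gamma$. There is a length function $\LL$ for which $D_\LL$ satisfies Weyl bounds in some dimension $s$ if and only if $\Gamma$ has a solenoidal tower $(\Gamma_n)$. For every such $\LL$:
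\begin{enumerate}
\item[(1)] the spectral triple $(C^*_r(\Gamma,\sigma),\ell^2(\Gamma),D_\LL)$ is metric, and $(1+D_\LL^2)^{-t/2}$ is trace class exactly when $t>s$;
\item[(2)] it is the inductive limit, in the sense of \cite{FG}, of metric spectral triples on the algebras $C^*_r(\Gamma_n,\sigma)$;
\item[(3)] $H^{1,\infty}_\LL(\Gamma,\sigma)$ is a dense smooth subalgebra that is stable under the holomorphic functional calculus.
\end{enumerate}
\end{thm}

\begin{proof}
The equivalence is Theorem \ref{thm:large}. Part (1) follows from Theorem \ref{thm:CR} and the Weyl bounds.

For (2), the restriction of $\LL$ to $\Gamma_n$ inherits the covering property of Lemma \ref{lem:cover}. So it has bounded doubling, and its spectral triple is metric. The inclusions $\ell^2(\Gamma_n)\subseteq\ell^2(\Gamma_{n+1})$ intertwine the representations and the Dirac operators. Their union contains the finitely supported functions, which form a core for $D_\LL$.

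Part (3) is the usual consequence of polynomial growth (cf.\ \cite{Jol} and I.~Chatterji's appendix to \cite{Mat}). The elements $a\in C^*_r(\Gamma,\sigma)$ for which $t\mapsto e^{itD_\LL}ae^{-itD_\LL}$ is norm smooth form an algebra that is stable under the holomorphic functional calculus. This algebra contains $H^{1,\infty}_\LL(\Gamma,\sigma)$, because the $k$-fold commutator of $D_\LL$ with $\lambda_\sigma(\gamma)$ has norm at most $\LL(\gamma)^k$. Conversely, if $a$ is smooth, then $a\delta_e$ lies in the domain of every power of $D_\LL$. Since $\sum_\gamma(1+\LL(\gamma))^{-t}<\infty$ for $t>s$, the Cauchy--Schwarz inequality gives $a\in H^{1,\infty}_\LL(\Gamma,\sigma)$.
\end{proof}

By Corollary \ref{cor:nilpotent}, the theorem applies to every multiplier on every countably infinite nilpotent group of finite Hirsch length.

\subsection{The Possible Dimensions of Noncommutative Solenoids}

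For torsion-free abelian groups the length functions can be written down, and the possible dimensions can be found exactly. As in \cite{FLLP, FLP}, we combine a real norm with an arithmetic term. When infinitely many primes occur, the arithmetic term has to move gradually around each cyclic quotient, and this costs one dimension.

\begin{thm}\label{thm:dimension}
Let $\Z^h\le\Gamma\le\Q^h$ with $h\ge1$, and put $T=\Gamma/\Z^h$. The set of all $s$ such that some $D_\LL$ satisfies Weyl bounds in dimension $s$ is:
\begin{enumerate}
\item[(1)] $[h,\infty)$ if $T$ is finite;
\item[(2)] $(h,\infty)$ if $T$ is infinite and has $p$-torsion for only finitely many primes $p$;
\item[(3)] $[h+1,\infty)$ otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Existence.} If $\LL$ has exponent $s$ and $0<\alpha\le1$, then $\LL^\alpha$ is a length function with exponent $s/\alpha$. In case (1), the supremum norm $|x|$ has exponent $h$.

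Now let $T$ be infinite. Write it as a union of finite groups $0=T_0<T_1<\cdots$, and fix isomorphisms $T_{n+1}/T_n\cong\Z/p_n\Z$ with $p_n$ prime. Given a length function $\ell$ on $T$, put
\[
\LL(x)=\max\big(|x|,\ \ell(x+\Z^h)\big).
\]
For $r\ge1$, each coset of $\Z^h$ has between $r^h$ and $(3r)^h$ points with $|x|\le r$. So if $\ell$ has exponent $u$, then $\LL$ has exponent $h+u$.

In case (2), fix $u>0$ and set $\ell=|T_n|^{1/u}$ on $T_{n+1}\setminus T_n$, with $\ell(0)=0$. This is an ultrametric length function. For $|T_n|\le r^u<|T_{n+1}|$ its ball of radius $r$ is $T_{n+1}$. Since the $p_n$ are bounded, $\ell$ has exponent $u$.

In case (3), let $\|y\|_n$ be the distance from the class of $y\in T_{n+1}$ to $0$ in the cycle $\Z/p_n\Z$. Set $\ell(0)=0$ and
\[
\ell(y)=|T_n|\,\|y\|_n\qquad(y\in T_{n+1}\setminus T_n).
\]
Note that $\ell\le|T_n|$ on $T_n$ and $\ell\ge|T_n|$ off $T_n$. To check the triangle inequality, let $y,z\in T_{n+1}$, not both in $T_n$. If $y+z\in T_n$, then $\ell(y+z)\le|T_n|\le\ell(y)+\ell(z)$. Otherwise the inequality follows from the one for $\|\cdot\|_n$. For $|T_n|\le r<|T_{n+1}|$, the ball of radius $r$ has
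\[
|T_n|\min\big(p_n,\ 2\lfloor r/|T_n|\rfloor+1\big)
\]
elements. This number lies between $r$ and $3r$, so $\ell$ has exponent $1$.

\emph{Lower bounds.} Let $\LL$ be any length function on $\Gamma$ with $C^{-1}r^s\le|B(r)|\le Cr^s$ for $r\ge1$. On $\Z^h$ it is bounded by a multiple of $|x|$. Hence there is $c>0$ such that each coset of $\Z^h$ has at least $cr^h$ points in $B(r)$ once $r$ is large enough. So $s\ge h$, and $s>h$ if $T$ is infinite.

It remains to show that $s<h+1$ excludes case (3). Choose $R_0\ge1$ such that $B(R_0)$ contains the standard basis, and let $R\ge R_0$. Choose $a_1,\dots,a_h\in B(R)$ maximizing $|\det(a_1,\dots,a_h)|$. By Cramer's rule, every element of $B(R)$ has coordinates in $[-1,1]$ with respect to this basis. For any integer $k\ge1$, the $k^h$ sets
\[
B(R)+3(n_1a_1+\dots+n_ha_h),\qquad0\le n_i<k,
\]
are therefore disjoint. They lie in $\Gamma(R)\cap B(3hkR)$.

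Take $k=[\Gamma(2R):\Gamma(R)]$, which is finite. By Lemma \ref{lem:index}(1), $B(2kR)$ meets $k$ cosets of $\Gamma(R)$. Translating the sets above into each of these cosets gives
\[
|B((3h+2)kR)|\ge k^{h+1}|B(R)|,\qquad\text{so}\qquad k^{h+1-s}\le C^2(3h+2)^s .
\]
If $s<h+1$, the indices $[\Gamma(2R):\Gamma(R)]$ are thus bounded for $R\ge R_0$. Since $\Gamma(R_0)/\Z^h$ is finite, $T$ has $p$-torsion for only finitely many primes.
\end{proof}

\begin{rmk}
The spectral triples of \cite{FLLP} on the noncommutative solenoids $C^*(\Z[\frac1p]^2,\sigma)$ satisfy Weyl bounds in dimension $4$. By Theorems \ref{thm:triples} and \ref{thm:dimension}, these algebras have metric spectral triples, coming from length functions, with Weyl bounds in every dimension $s>2$ and in no other. For $C^*(\Q^2,\sigma)$ the corresponding dimensions are exactly the numbers $s\ge3$, although both families are inductive limits of rotation algebras.
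\end{rmk}

\begin{thebibliography}{99}

\bibitem{AK} A.~Austad and D.~Kyed, \emph{Length functions and quantum metrics on group algebras}, arXiv:2611.18178.

\bibitem{Bre} E.~Breuillard, \emph{Geometry of locally compact groups of polynomial growth and shape of large balls}, Groups Geom. Dyn. \textbf{8} (2014), 669--732.

\bibitem{BGT} E.~Breuillard, B.~Green and T.~Tao, \emph{The structure of approximate groups}, Publ. Math. IH\'ES \textbf{116} (2012), 115--221.

\bibitem{CR} M.~Christ and M.~A.~Rieffel, \emph{Nilpotent group $C^*$-algebras as compact quantum metric spaces}, Canad. Math. Bull. \textbf{60} (2017), 77--94.

\bibitem{Con} A.~Connes, \emph{Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 207--220.

\bibitem{CKLNO} M.~G.~Cowling, V.~Kivioja, E.~Le Donne, S.~Nicolussi Golo and A.~Ottazzi, \emph{From homogeneous metric spaces to Lie groups}, C. R. Math. \textbf{362} (2024), 943--1014.

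\bibitem{FLLP} C.~Farsi, T.~Basa Landry, N.~S.~Larsen and J.~A.~Packer, \emph{Spectral triples for noncommutative solenoids and a Wiener's lemma}, arXiv preprint, December 2022.

\bibitem{FLP} C.~Farsi, F.~Latr\'emoli\`ere and J.~Packer, \emph{Convergence of inductive sequences of spectral triples for the spectral propinquity}, arXiv:2301.00274.

\bibitem{FG} R.~Floricel and A.~Ghorbanpour, \emph{On inductive limit spectral triples}, Proc. Amer. Math. Soc. \textbf{147} (2019), 3611--3619.

\bibitem{FM} R.~Floricel and P.~Melanson, \emph{Noncommutative protori and inductive spectral triples}, arXiv:2605.26049.

\bibitem{Gro} M.~Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES \textbf{53} (1981), 53--73.

\bibitem{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem{Jol} P.~Jolissaint, \emph{$K$-theory of reduced $C^*$-algebras and rapidly decreasing functions on groups}, $K$-Theory \textbf{2} (1989), 723--735.

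\bibitem{Kli} M.~Klisse, \emph{Word-length spectral triples of $(\Z/2\Z)\wr\F_d$ are not metric}, arXiv:2608.12080.

\bibitem{LP} F.~Latr\'emoli\`ere and J.~Packer, \emph{Noncommutative solenoids}, New York J. Math. \textbf{24A} (2018), 155--191.

\bibitem{LW} B.~Long and W.~Wu, \emph{Twisted bounded-dilation group $C^*$-algebras as $C^*$-metric algebras}, Sci. China Math. \textbf{64} (2021), 547--572.

\bibitem{Los} V.~Losert, \emph{On the structure of groups with polynomial growth}, Math. Z. \textbf{195} (1987), 109--117.

\bibitem{Mat} V.~Mathai, \emph{Heat kernels and the range of the trace on completions of twisted group algebras}, with an appendix by I.~Chatterji, Contemp. Math. \textbf{398} (2006), 321--345.

\bibitem{MZ} D.~Montgomery and L.~Zippin, \emph{Topological Transformation Groups}, Interscience, 1955.

\bibitem{OR} N.~Ozawa and M.~A.~Rieffel, \emph{Hyperbolic group $C^*$-algebras and free-product $C^*$-algebras as compact quantum metric spaces}, Canad. J. Math. \textbf{57} (2005), 1056--1079.

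\bibitem{Pan} P.~Pansu, \emph{Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 415--445.

\bibitem{Str} R.~A.~Struble, \emph{Metrics in locally compact groups}, Compositio Math. \textbf{28} (1974), 217--222.

\end{thebibliography}

\end{document}
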